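# Depth and width dependence of information measures for one- and two-electron ions in a Gaussian potential: a proof within exchange-only density functional theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of H-like and He-like ions in the Gaussian potential $V_0[1-\exp(-r^2/R^2)]$ are studied analytically. The two-electron ions are treated with the self-consistent exchange-only Kohn–Sham equation. Recent calculations at two depths found a minimum of the position entropy $S_r$, and maxima of the momentum entropy $S_p$ and the Fisher information $I_r$, as functions of the width $R$. Here all three extrema are proved to exist for every depth and every He-like ion with $Z\ge2$. At each fixed width, deepening the well strictly increases the charge inside every sphere about the nucleus, lowers $S_r$ and raises $I_r$. It also strictly raises $S_p$: at every width for H-like ions and for He-like ions from Li$^+$ onward, and under an explicit condition for He. The key estimate is that screening cancels less than the fraction $4/(3Z-2)$ of the charge response, uniformly in the radius, depth and width.

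## I. Introduction

An atom inside a quantum dot can be tuned through the size and strength of its confinement. A common model with a soft boundary and finite depth is the Gaussian potential (GP)

$$V_{\rm conf}(r)=V_0\left[1-e^{-r^2/R^2}\right].\tag{1}$$

Energies in this potential have been computed for two-electron dots [1] and for He [2]. The localization of the electrons is usually measured by Shannon entropies and Fisher information, in both free [3] and confined [4] atoms.

Arya, Mondal and Roy [5] computed these measures for He-like ions with $Z=2$–$18$ in a GP with $V_0=5$ and $10$. They used the work-function exchange potential [6], alone and with two correlation functionals. They found that $S_r$ has a minimum and that $S_p$ and $I_r$ have maxima at intermediate $R$, all more pronounced in the deeper well. These are numerical observations at finitely many parameter values.

The rigorous results closest to this question concern attractive or linear problems. For one electron, inward motion of the charge follows from classical radial comparison arguments [7]. Miyao [8] proved that the expectations of positive-definite functions of position or momentum are monotone in the coupling of a suitable linear Schrödinger operator. For the polaron, Gaussian mixtures [9] and their stochastic ordering [10] give monotonicity in the coupling. None of these results covers a He-like ion, in which contraction strengthens the screening and so creates an outward force. At large $r$ this force exceeds the added Gaussian force. The entropy $S_p$ poses a further difficulty, because it depends nonlocally on the orbital.

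The present work proves the observed trends for the exchange-only model, without assuming a weak well or large $Z$. Screening is handled by an alternating series and a "3G" inequality, a device known from positivity theory for fourth-order equations [11]. The new ingredients are a uniform bound on the 3G constant that reaches $Z=2$, and a concavity property of the response of $S_p$.

Section II sets up the model and its linear response. Section III states and proves the results, and Sec. IV concludes.

## II. Methodology

### A. Model and orbital

Atomic units are used. For a doubly occupied orbital, the work-function exchange potential is minus one half of the Hartree potential. The exchange-only model of [5] is therefore restricted Hartree–Fock theory.

Set $\lambda=1$, $Z\ge2$ for He-like ions, and $\lambda=0$, $Z\ge1$ for H-like ions. The energy is $E=(1+\lambda)\min\mathcal E$, where

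$$\mathcal E[\phi]=\tfrac12\int|\nabla\phi|^2+\int\Big(V_{\rm conf}-\frac Zr\Big)\rho+\frac\lambda2\int\rho\,U[\rho].$$

Here $\rho=\phi^2$, $\int\rho=1$ and $U[\sigma]=\sigma*r^{-1}$. Write $g_c=e^{-cr^2}$ and $b=R^{-2}$. After the constant $V_0$ is dropped, the Kohn–Sham equation is

$$H\phi=\epsilon\phi,\qquad H=-\tfrac12\Delta+v,\qquad v=-\frac Zr+\lambda U[\rho]-V_0g_b .\tag{2}$$

With $\hat\phi$ the unitary Fourier transform and $\Pi=|\hat\phi|^2$, the measures are

$$S_r=-\int\rho\ln\rho,\qquad S_p=-\int\Pi\ln\Pi,\qquad I_r=4\int|\nabla\phi|^2 .$$

Integrals with no differential shown are over $\mathbb R^3$. One-dimensional integrals with no limits shown are over $(0,\infty)$.

A *Gaussian mixture* (GM) is a function $\int_{[0,\infty)}g_c\,\mu(dc)$ with $\mu\ge0$, finite for $r>0$. By Bernstein's theorem, the GMs are the completely monotone functions of $r^2$. They are log-convex in $r^2$. The class is closed under sums, products, exponentiation, heat flow and pointwise limits.

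**Lemma 1.** *There is a unique positive minimizer $\phi$. It is a GM, and it depends smoothly on $(Z,V_0,R)$ in $H^2$.*

Existence and uniqueness are classical [12]. The argument below also gives the GM property.

*Proof.* Let $\sigma=\int(c/\pi)^{3/2}g_c\,\nu(dc)$ with $\nu$ a probability measure. Since

$$U[(a/\pi)^{3/2}g_a]=\int_0^a g_c\,\frac{dc}{\sqrt{\pi c}},\tag{3}$$

the potential (2) built from $\sigma$ satisfies

$$-v=V_0g_b+\int\big[Z-\lambda\nu((c,\infty))\big]\,g_c\,\frac{dc}{\sqrt{\pi c}} .\tag{4}$$

This is a GM. Cut the integral at $c=L$, apply the Trotter formula, and let $L\to\infty$. The omitted part tends to zero in $L^2$. Thus $e^{-tH}$ is obtained by strong limits from products of heat flows and multiplications by bounded GMs. The ground state, a multiple of $\lim_{t\to\infty}e^{-t(H-\epsilon)}g_1$, is therefore a GM.

Because $-Z/r-V_0g_b\le v\le-1/r$, these ground states have $H^1$ bounds and exponential decay uniform in $\sigma$. The map $\sigma\mapsto\phi^2$ thus sends the closed convex set of normalized GMs into an $L^1$-compact subset of itself. It is continuous, since $|U[\sigma-\sigma']|\le\|\sigma-\sigma'\|_1/r$. Schauder's theorem gives a fixed point $\rho=\phi^2$.

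For every normalized real $\psi$,

$$\mathcal E[\psi]-\mathcal E[\phi]=\langle\psi,(H-\epsilon)\psi\rangle+\frac\lambda2\int(\psi^2-\rho)\,U[\psi^2-\rho].\tag{5}$$

The last term is nonnegative, and $\epsilon$ is a simple isolated eigenvalue. Hence $\phi$ is the unique positive minimizer, and the Hessian is positive definite on $\phi^\perp$. The implicit function theorem gives the smooth dependence. ∎

Consequently $\hat\phi$ is also a GM, and both $\rho$ and $\Pi$ are positive and strictly decreasing. Introduce

$$n=4\pi r^2\rho=u^2,\quad Q(r)=\int_0^r n\,dt,\quad \bar Q=1-Q,\quad w=-\frac{u'}u,\quad f=-g_b' .$$

Then

$$v'=\frac{Z-\lambda Q}{r^2}+V_0f\ \ge\ \frac1{r^2}.\tag{6}$$

The radial equation reads $w'=w^2-2(v-\epsilon)$. Differentiating it gives $(nw')'=-2nv'$, so

$$w'(r)=\frac2{n(r)}\int_r^\infty nv'\,dt>0.\tag{7}$$

Thus $n$ is log-concave. It follows that $2w\bar Q\le n$ and that $n/\bar Q$ is nondecreasing. The function $w$ has a single zero $r_*$, at which $v<\epsilon$. Hence $u$ is increasing and concave on $(0,r_*)$.

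### B. Linear response

The reduced resolvent is

$$\mathcal G=\int\big(e^{-t(H-\epsilon)}-|\phi\rangle\langle\phi|\big)\,dt.$$

If a radial potential $-X$ is added to $v$ with the screening frozen, the first-order change of density is

$$\chi X=2\phi\,\mathcal G(X\phi).$$

The operator $\chi$ is symmetric, and $\int\chi X=0$.

Put $C(r,s)=Q(\min(r,s))\,\bar Q(\max(r,s))$. Integration by parts gives

$$\int_0^r(Y-\langle Y\rangle)\,n\,dt=-\int C(r,s)\,Y'(s)\,ds.$$

If $\mathcal G(X\phi)=\eta\phi$, then $-(n\eta')'=2n(X-\langle X\rangle)$ and $\langle\eta\rangle=0$. Apply the preceding formula to $Y=X$ and then to $Y=\eta$. This shows that the charge of $\chi X$ inside radius $r$ is $[K(-X')](r)$, where $K$ has the kernel

$$K(r,s)=4\int\frac{C(r,x)\,C(x,s)}{n(x)}\,dx>0 .\tag{8}$$

### C. Gaussian averages

The following form of Chebyshev's inequality, basic in the theory of total positivity [13], is used repeatedly.

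**(W)** *The mean of a nondecreasing function does not decrease when its weight is multiplied by a positive nondecreasing factor.*

Let $\xi$ and $\psi>0$ be radial, and let $\kappa\in\{0,1\}$. Call the pair $(\xi,\psi)$ *$\kappa$-ordered* if

$$h(a)=\frac{\int r^{2\kappa}g_a\,\xi}{\int r^{2\kappa}g_a\,\psi}$$

is nondecreasing for $a>0$.

**Lemma 2.** *If $\xi\in L^2$ and $(\xi,\phi)$ is $\kappa$-ordered, then so is $(\phi\,\mathcal G\xi,\rho)$. If $Y$ is bounded and $(Y,1)$ is $\kappa$-ordered, then so is $(\chi Y,\rho)$.*

*Proof.* Two operations preserve the ordering when applied to both members of a pair. Note first that $m(a)=\int r^{2\kappa}g_a\psi$ is log-convex.

*Multiplication by a bounded GM $\int g_c\,\mu(dc)$.* The new ratio is the mean of $h(a+c)$ for the weight $m(a+c)\,\mu(dc)$. For $a_2>a_1$, the factor $m(a_2+c)/m(a_1+c)$ is nondecreasing in $c$, and $h(a_2+c)\ge h(a_1+c)$. So (W) applies.

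*Heat flow $e^{t\Delta}$.* Put $a'=a/(1+4at)$, which increases with $a$. For $\kappa=0$ the new ratio is $h(a')$. For $\kappa=1$, put $j=6t(1+4at)$. Then

$$e^{t\Delta}(r^2g_a)\ \propto\ (r^2+j)\,g_{a'}=\int_{[0,\infty)}r^2g_{a'+c}\,\big[\delta_0(dc)+j\,dc\big].$$

The preceding argument applies with this measure in place of $\mu$. Increasing $a$ also increases $j$, which multiplies the weight by one more nondecreasing factor.

By the Trotter construction in Lemma 1, $(e^{-t(H-\epsilon)}\xi,\phi)$ is ordered. The functions that form an ordered pair with $\phi$ make up a closed convex cone containing $\pm\phi$. This cone therefore contains $\mathcal G\xi$. Multiplying by the GM $\phi$ proves the first claim. For the second, take $\xi=Y\phi$. ∎

## III. Results and discussion

A dot denotes $\partial/\partial V_0$. Define

$$N(c)=\int\rho\,g_c,\qquad N=N(b)=\langle e^{-r^2/R^2}\rangle .$$

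**Theorem.** *Consider an H-like ion with $Z\ge1$, or an exchange-only He-like ion with $Z\ge2$. Let $V_0\ge0$ and $R>0$.*

*(a) $\dot Q(r)>0$ for every $r>0$. The entropy $S_r$ strictly decreases with $V_0$, and $I_r$ strictly increases. The same statements hold with $Z$ in place of $V_0$.*

*(b) $\dot S_p>0$ for all H-like ions and for He-like ions with $Z\ge5/2$. For He-like ions with $2\le Z<5/2$, it holds whenever $N\le1/2$.*

*(c) For every $V_0>0$, the three measures tend to their free values as $R\to0$ and as $R\to\infty$. On $0<R<\infty$, $S_r$ attains a global minimum strictly below its free value. Likewise $S_p$ and $I_r$ attain global maxima strictly above theirs.*

*(d) The minimum of $S_r$ strictly decreases with $V_0$, and the maximum of $I_r$ strictly increases. The maximum of $S_p$ strictly increases for H-like ions and for He-like ions with $Z\ge5/2$.*

### A. Energy analysis

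Let $\mathcal E_0$ and $\phi_0$ denote the free functional and its minimizer. The variational principle gives

$$0\le\mathcal E_0[\phi]-\mathcal E_0[\phi_0]\le V_0\Big(N-\int\phi_0^2\,g_b\Big).$$

At fixed $V_0$, the kinetic energy is therefore bounded uniformly in $R$. Since $g_b\le R^2/r^2$, Hardy's inequality gives $N\to0$ as $R\to0$. As $R\to\infty$, $\int\phi_0^2g_b\to1$. In both limits the energy difference tends to zero. Equation (5) and the spectral gap then yield

$$\phi\to\phi_0\quad\text{in }H^1\qquad(R\to0\ \text{ or }\ R\to\infty).\tag{9}$$

Thus $E$ falls monotonically from $E_{\rm free}+(1+\lambda)V_0$ to $E_{\rm free}$ as the well widens, in agreement with [5]. For two electrons $\dot E=2(1-N)$, so the condition in part (b) is equivalent to $\dot E\ge1$.

### B. Screening and the enclosed charge

Define

$$k(r)=4\int C(r,x)\frac{\bar Q(x)}{n(x)}\,dx,\qquad \theta=\int\frac{kQ}{r^2}\,dr .$$

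Since $C(t,x)\le Q(t)\bar Q(x)$ and $K$ is symmetric,

$$K(t,s)\le\min\{Q(t)k(s),\ k(t)Q(s)\}.\tag{10}$$

**Lemma 3 (3G inequality).** $K(r,t)\,K(t,s)\le k(t)Q(t)\,K(r,s)$.

*Proof.* For $t_1<t_2$, the quotient $C(x,t_2)/C(x,t_1)$ is nondecreasing in $x$, with maximum $Q(t_2)/Q(t_1)$. If $t\ge s$, this gives $K(r,t)\le K(r,s)\,Q(t)/Q(s)$.

If $t\le s$, note that $K(r,t)/k(t)$ is the mean of the nondecreasing function $x\mapsto C(r,x)/\bar Q(x)$ for the weight $\bar Q(x)C(x,t)/n(x)$. Then (W) gives $K(r,t)\le K(r,s)\,k(t)/k(s)$.

In each case, multiply by the corresponding bound in (10). ∎

**Proposition 4.** *For a He-like ion with $Z\ge2$, and for all $V_0$ and $R$,*

$$\Big(Z-\frac23\Big)\theta+V_0\int kQf\,dr<\frac43 .\tag{11}$$

*In particular, $\theta<4/(3Z-2)\le1$.*

*Proof.* Let $w_+=\max(w,0)$. It suffices to prove

$$\int kQ\,(v'+w_+w')\,dr<\frac43,\qquad\quad \bar Q+r^2w_+w'\ge\frac13 .\tag{12}$$

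Indeed, by (6) the second inequality gives $v'+w_+w'\ge(Z-\frac23)r^{-2}+V_0f$.

*First inequality.* Put

$$A=\int_0^r\frac{Q\bar Q}n\,dt,\qquad B=\int_r^\infty\frac{\bar Q^2}n\,dt .$$

Then $k=4\bar QA+4QB$ and $(kQ)'=nP$, where

$$P=4(1-2Q)A+8QB,\qquad P'=8n(B-A)-\frac{4Q\bar Q}n .$$

Also $(B-A)'=-\bar Q/n$ and $v-\epsilon+\frac12w^2=n''/(4n)$. Integration by parts gives

$$\int kQ\,(v'+ww')\,dr=\frac14\int P'n'\,dr=\frac12+2\int Q\bar Q\,w\,dr .\tag{13}$$

The boundary terms vanish. At the origin $n,k,P=O(r^2)$, $Q=O(r^3)$ and $B=O(1/r)$. At infinity $w\to\sqrt{-2\epsilon}$ and $A=O(r)$.

Let $q=Q(r_*)$. Since $w<0$ below $r_*$ and $2w\bar Q\le n$,

$$2\int Q\bar Q\,w\,dr\le\frac{1-q^2}2.$$

Replacing $w$ by $w_+$ on the left of (13) adds

$$T=-\int_0^{r_*}kQ\,ww'\,dr=\frac12\int_0^{r_*}P\,u'^2\,dr .$$

On $(0,r_*)$, $u'$ is positive and decreasing. Hence $Q\le u^3/(3u')$, and then $A\le u^2/(6u'^2)$. With $P\le4A+8QB$ these give

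$$\tfrac12Pu'^2\le\tfrac13n+\tfrac13B\,(n^2)'.$$

Since $n/\bar Q$ is nondecreasing, $Bn^2\le\bar Q^3$. Therefore

$$\int_0^{r_*}B\,(n^2)'\,dr\le(1-q)^3+\int_0^{r_*}n\bar Q^2\,dr=\frac{1+2(1-q)^3}3 .$$

The integral in (12) is thus at most

$$\frac12+\frac{1-q^2}2+\frac q3+\frac{1+2(1-q)^3}9=\frac43-\frac q3+\frac{q^2}6-\frac{2q^3}9<\frac43 .$$

*Second inequality.* Let $r\ge r_*$ and $z=2rw\ge0$. Log-convexity of $\rho$ in $r^2$ and log-concavity of $n$ in $r$ give

$$\rho(sr)\ge\rho(r)\,e^{-(z+2)(s^2-1)/2},\qquad n(sr)\le n(r)\,e^{z(1-s)} .\tag{14}$$

Combine (6), (7) and (14) with the Mills-ratio bound $\int_1^\infty e^{-y(s^2-1)/2}ds\ge1/(y+1)$. This yields

$$r^2ww'\ge\frac{2w}{\rho(r)}\int_r^\infty\rho\,dt\ge\frac z{z+3},$$

which suffices when $z\ge2$. For $z<2$, integrating (14) gives

$$\bar Q\ge\frac{rn}{z+2},\qquad Q\le rn\,\frac{e^z-1}z\le\frac{2rn}{2-z}.$$

Hence $\bar Q\ge(2-z)/(6+z)$, and

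$$\frac{2-z}{6+z}+\frac z{z+3}-\frac13=\frac{z(6-z)}{3(z+3)(z+6)}\ge0 .$$

Finally, the case $z=0$ shows that $\bar Q(r)\ge\bar Q(r_*)\ge1/3$ for $r<r_*$. ∎

The self-consistent response can now be summed. Differentiating (2) gives $\dot\phi=\mathcal G(X\phi)$, where

$$X=g_b-\lambda U[\chi X].$$

This equation determines $\dot\phi$ uniquely, because the Hessian is positive definite. Put $X_0=g_b$ and $X_{j+1}=U[\chi X_j]$, and let $D_j(r)$ be the charge of $\chi X_j$ inside radius $r$. By (8) and Newton's theorem,

$$D_0=Kf>0,\qquad X_{j+1}(r)=\int_r^\infty\frac{D_j}{t^2}\,dt,\qquad D_{j+1}=K(D_j/r^2).$$

Lemma 3 gives $0<D_{j+1}\le\theta D_j$. For $\lambda=1$, Proposition 4 therefore shows that $X=\sum_j(-1)^jX_j$ converges uniformly, and that

$$0<(1-\theta)D_0\le\dot Q=\sum_{j\ge0}(-1)^jD_j\le D_0 .\tag{15}$$

For $\lambda=0$, simply $\dot Q=D_0>0$. Starting from $X_0=1/r$ instead gives $\partial Q/\partial Z>0$.

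### C. Shannon information entropy

**Position space.** Let $\rho_1$ and $\rho_2$ belong to a smaller and a larger value of $V_0$, or of $Z$. Then $Q_2>Q_1$ at every radius, and $-\ln\rho_1$ is strictly increasing. Gibbs' inequality gives

$$S_r[\rho_2]\le-\int\rho_2\ln\rho_1<-\int\rho_1\ln\rho_1=S_r[\rho_1].$$

**Momentum space.** Let $\Lambda=-2\ln\hat\phi$, and define $\xi$ by $\hat\xi=\Lambda\hat\phi$. Locally in the parameters, $\hat\phi$ is uniformly bounded, and by Lemma 1 it varies continuously in $L^1$. Since $(s\ln s)^2\le{\rm const}\cdot s$ on bounded intervals, $\xi$ varies continuously in $L^2$. Hence $S_p$ is differentiable, with $\dot S_p=2\langle\xi,\dot\phi\rangle$. Define

$$\sigma_0=2\phi\,\mathcal G\xi,\qquad\sigma_{j+1}=\chi\,U[\sigma_j],\qquad M_j(c)=\int\sigma_j\,g_c .$$

By the symmetry of $\mathcal G$, $\chi$ and $U$,

$$\dot S_p=\sum_{j\ge0}(-\lambda)^jM_j(b).\tag{16}$$

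The following three steps show that the terms of this series decrease.

**Step 1. Each $M_j(c)$ is a nonnegative concave function of $N(c)$.**

We have

$$\frac{dM_j}{dN}=\frac{\int r^2g_c\,\sigma_j}{\int r^2g_c\,\rho},$$

and $N(c)$ decreases from 1 to 0. Concavity therefore means that $(\sigma_j,\rho)$ is 1-ordered. Nonnegativity then follows, because $M_j$ vanishes at $c=0$ and as $c\to\infty$.

Regard Fourier transforms as functions of $y=p^2$. Parseval's formula gives

$$\int g_a\,\xi=2^{5/2}\pi\int\hat\xi(4as)\,s^{1/2}e^{-s}\,ds,$$

and similarly for $\phi$. Differentiate in $a$ and use $\hat\xi'=(\Lambda-2)\hat\phi'$. The result is

$$\frac{\int r^2g_a\,\xi}{\int r^2g_a\,\phi}=\frac{\int(\Lambda-2)\,|\hat\phi'|\,y^{3/2}e^{-y/4a}\,dy}{\int|\hat\phi'|\,y^{3/2}e^{-y/4a}\,dy}.$$

Since $\Lambda$ increases with $y$, (W) shows that $(\xi,\phi)$ is 1-ordered. Lemma 2 gives the claim for $j=0$.

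Suppose the claim holds for $j$. Then $M_j(c)/[1-N(c)]$ is nonnegative and nonincreasing. So is $[1-N(c)]/c$, and hence so is $M_j(c)/c$. By (3),

$$\frac{\int r^2g_a\,U[\sigma_j]}{\int r^2g_a}=\bar U-\frac23a\bar U',\qquad \bar U(a)=\int_0^aM_j(c)\,\frac{dc}{\sqrt{\pi c}} .$$

The derivative of this ratio is $2(M_j-aM_j')/(3\sqrt{\pi a})\ge0$. Thus $(U[\sigma_j],1)$ is 1-ordered, and Lemma 2 completes the induction.

Moreover, $M_0(b)>0$. Otherwise concavity would force $M_0\equiv0$, hence $\sigma_0=0$, and $\Lambda$ would be constant. This proves part (b) for H-like ions.

**Step 2. The screening potential $X_1=U[\chi g_b]$ is a GM.**

For $s,\delta>0$ and an integer $l\ge0$, put

$$Y(r)=\sum_{i=0}^l(-1)^i\binom li\frac1{\max(r,\sqrt{s+i\delta})} .$$

By (3) and Newton's theorem,

$$(a/\pi)^{3/2}\int g_a\,Y=\int_0^ae^{-cs}(1-e^{-c\delta})^l\frac{dc}{\sqrt{\pi c}},$$

which increases with $a$. By Lemma 2, $(\chi Y,\rho)$ is 0-ordered. Its ratio tends to zero as $a\to0$, so

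$$0\le\int g_b\,\chi Y=\int Y\,\chi g_b=\sum_{i=0}^l(-1)^i\binom liX_1\big(\sqrt{s+i\delta}\big).$$

These finite-difference inequalities say that $X_1$ is completely monotone in $r^2$. Hence $X_1=\int g_c\,\omega(dc)$ for a finite measure $\omega\ge0$. Since $-X_1'=D_0/r^2$,

$$\Gamma:=\int N(c)\,\omega(dc)=\int\frac{QD_0}{r^2}\,dr,\qquad \bar\Gamma:=\int[1-N(c)]\,\omega(dc)=\int\frac{\bar QD_0}{r^2}\,dr .$$

By Step 1, $M_j$ lies below its tangent at $c=b$. That is,

$$M_j(c)\le\alpha N(c)+\beta[1-N(c)],\qquad\alpha,\beta\ge0,$$

with equality at $c=b$. Therefore

$$M_{j+1}(b)=\int\sigma_jX_1=\int M_j(c)\,\omega(dc)\le\vartheta\,M_j(b),\qquad \vartheta=\max\Big\{\frac\Gamma N,\ \frac{\bar\Gamma}{1-N}\Big\}.$$

If $\vartheta<1$, then (16) gives

$$\dot S_p\ge(1-\vartheta)\,M_0(b)>0.$$

By (10), $D_0\le k\int Qf\,dr=kN$. Hence $\Gamma\le\theta N<N$. It remains to prove $\bar\Gamma<1-N$.

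**Step 3. Scaling bounds $\bar\Gamma$.**

The function $s^{3/2}\phi(sr)$ is the ground state for the potential $s^2v(sr)$. Differentiating at $s=1$ gives $K(3v'+rv'')=rn$. Integrate this against $f$ and use (6):

$$\int D_0\,\frac{Z-Q-rn}{r^2}\,dr+2V_0\big[G(b)+bG'(b)\big]=2xN .\tag{17}$$

Here

$$G(c)=\int g_c\,\chi g_b=\int2cr\,g_c\,D_0\,dr,\qquad x=-\frac{bN'(b)}N .$$

The pair $(g_b,1)$ is 0-ordered. By Lemma 2, $G(c)/N(c)$ is nondecreasing, so $bG'(b)\ge-xG(b)$.

By (10), $K(r,s)\le\frac12[(kQ)(r)+(kQ)(s)]$. Since $\int f\,dr=1$, Proposition 4 gives

$$0\le V_0G(b)=V_0\int f\,Kf\,dr\le V_0\int kQf\,dr<\frac43 .$$

For a normalized Gaussian density, $rn-Q$ is largest at the maximum of $n$, where it equals

$$\frac6{e\sqrt\pi}-\operatorname{erf}(1)<0.41.$$

By linearity, $rn-Q<0.41$ for every normalized GM. Inserting these estimates in (17) yields

$$(Z-0.41)\,\bar\Gamma+(Z-2.41)\,\Gamma\le L,\qquad L:=2xN+\tfrac83(x-1)_+ .\tag{18}$$

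To bound $L$, write $\rho=\int(c/\pi)^{3/2}g_c\,\nu(dc)$ and $\zeta=c/(b+c)$. Then

$$N=\int\zeta^{3/2}\,d\nu,\qquad xN=\tfrac32\int(\zeta^{3/2}-\zeta^{5/2})\,d\nu.$$

Jensen's inequality gives $x\le\frac32(1-\tau^2)$, where $\tau=N^{1/3}$. Consequently

$$L+2N\le5\tau^3-3\tau^5+\big(\tfrac43-4\tau^2\big)_+ .$$

For $\tau^2\le1/3$, the right side is at most $4/3$. For larger $\tau$ it is increasing, is less than $1.56$ at $N=1/2$, and equals 2 at $N=1$. There are now two cases.

- If $Z\ge5/2$, then (18) gives
$$\bar\Gamma\le\frac{2(1-N)}{Z-0.41}<1-N.$$
- If $Z\ge2$ and $N\le1/2$, then (18) and $\Gamma<N$ give
$$1.59\,\bar\Gamma\le1.56-2N+0.41N<1.59\,(1-N).$$

In both cases $\vartheta<1$. This proves part (b).

### D. Fisher information and the Fisher–Shannon plane

Equation (2) and $\langle\dot\phi,\phi\rangle=0$ give

$$\dot I_r=8\langle\dot\phi,-\Delta\phi\rangle=-8\int v\,\dot\rho=8\int v'\,\dot Q\,dr>0,$$

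where the sign follows from (6) and (15). The same calculation applies to $\partial/\partial Z$. This completes part (a).

Let $J_r=e^{2S_r/3}/(2\pi e)$ be the entropy power. As $V_0$ or $Z$ grows, the point $(I_r,J_r)$ therefore moves strictly to the right and downward. This is the progressive localization seen in the Fisher–Shannon plane of [5].

### E. Extrema in the width

Fix $V_0>0$. By (15), $\langle r^2\rangle$ never exceeds its free value. Hence $\phi$ and $\hat\phi$ have $H^1$ norms and second moments bounded uniformly in $R$, so both are bounded in $L^{3/2}\cap L^6$.

By (9) and interpolation, they converge to their free counterparts in $L^{7/4}\cap L^3$ as $R\to0$ or $R\to\infty$. Since $|s^2\ln s^2|\le{\rm const}\,(s^{7/4}+s^3)$, both entropies converge. So does $I_r$, by (9). The same argument shows that all three measures are continuous in $R$.

By part (a), $S_r$ is below its free value and $I_r$ is above its free value at every $R$.

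For $S_p$, choose $R$ so small that $N\le1/2$. By (15), $N$ increases with the depth, so $N\le1/2$ throughout $[0,V_0]$. Part (b) then shows that $S_p$ exceeds its free value at this $R$. This includes the He atom.

The three global extrema are therefore attained at finite positive widths, which proves part (c). Part (d) follows by applying (a) or (b) at a width that is extremal for the smaller depth. ∎

## IV. Conclusion

The main information-theoretic trends of Ref. [5] have been proved for the exchange-only ground state, over an unbounded range of nuclear charges and depths:

(i) The minimum of $S_r$ and the maxima of $S_p$ and $I_r$ exist for every $Z\ge2$ and $V_0>0$.

(ii) Deepening the well moves charge inward across every sphere about the nucleus. Screening cancels less than the fraction $4/(3Z-2)$ of this motion.

(iii) At every width, $S_r$ and $I_r$ are strictly monotone in both $V_0$ and $Z$.

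(iv) At every width, $S_p$ strictly increases with $V_0$ for H-like ions and for He-like ions from Li$^+$ onward.

For neutral He, monotonicity of $S_p$ is proved only when $\langle e^{-r^2/R^2}\rangle\le1/2$, and the remaining range is left open. Uniqueness of the extrema is not claimed. The Wigner and Lee–Yang–Parr corrections, and with them the Collins loops of [5], lie outside the present argument.
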